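\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the coherence of $GL$-algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a polynomial representation of finite length of the infinite general linear group, over an algebraically closed field of characteristic $p>0$. By work of Ganapathy, the algebra $\Sym(P)$ need not be noetherian in the equivariant sense. This leaves the question whether it is at least coherent, so that its finitely presented equivariant modules form an abelian category. The question is answered here for all $P$ and all $p$: the algebra $\Sym(P)$ is coherent if and only if every composition factor of $P$ is trivial or a Frobenius twist $V^{(r)}$, $r\geq 0$, of the standard representation. In particular, the coordinate rings of infinite alternating and symmetric matrices are incoherent in every positive characteristic. For alternating matrices, two explicit polynomials are given whose orbits define a quotient ring with socle in infinitely many degrees. It is also shown that for odd $p$, the free twisted commutative algebra on one generator of degree $2p-2$ is not coherent.
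\end{abstract}

\tableofcontents

\section{Preliminaries}

\subsection{Polynomial representations}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, the vector space $V$ has basis $e_1,e_2,\dots$, and $GL=\bigcup_n GL_n(k)$. A representation of $GL$ is \emph{polynomial} if it is a subquotient of a direct sum of tensor powers of $V$. Such a representation $M$ is the value at $V$ of a direct sum of strict polynomial functors \cite{FS,Gr}. So $M(W)$ is defined for every vector space $W$, and subrepresentations and equivariant maps are compatible with all linear maps $W\to W'$. An element is \emph{supported on} a set $B$ of indices if it lies in $M(k^B)$. Every element generates a subrepresentation of finite length, and tensor products preserve finite length.

We write $M^{(r)}$ for the $r$th Frobenius twist of $M$, where $r\geq 0$ and $M^{(0)}=M$. The simple polynomial representations are indexed by partitions, $L(\lambda)$ being the one with highest weight $\lambda$. The following facts can be found in \cite[Chapters II.2--II.4]{J}.

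\begin{itemize}
\item[(F1)] Every weight of $L(\lambda)$ is at most $\lambda$ in the lexicographic order. The module $L(\lambda)$ is the socle of the Schur module $\nabla(\lambda)$. For $d\geq 1$, the module $\nabla(d,1)$ is the kernel of the multiplication $\Sym^dV\otimes V\to\Sym^{d+1}V$ (see also \cite{ABW}).

\item[(F2)] (Steinberg's theorem.) Write $\lambda=\sum_i p^i\lambda^i$, where in each partition $\lambda^i$, padded with zeros, consecutive parts differ by less than $p$. Then $L(\lambda)\cong\bigotimes_i L(\lambda^i)^{(i)}$.

\item[(F3)] (Smith's theorem \cite{Sm}.) The subspace of $L(\lambda)(k^s\oplus W)$ on which the diagonal torus of $GL_s$ has weight $(\lambda_1,\dots,\lambda_s)$ is $L(\lambda_{s+1},\lambda_{s+2},\dots)(W)$.
\end{itemize}

Let $T=\Sym(V)/(e_1^p,e_2^p,\dots)$ be the truncated polynomial algebra, and $T_d$ its component of degree $d$. A subrepresentation of $T_d$ is spanned by monomials and is stable under the operators $e_i\,\partial/\partial e_j$. These lead from any non-zero monomial of $T_d$ to any other, so $T_d$ is simple. Thus $T_d=L(d)$ for $d<p$, and $T_p=L(p-1,1)$.

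\subsection{Modules and coherence}

Let $P$ be a polynomial representation of finite length, and put $A=\Sym(P)$. All $A$-modules are understood to be polynomial representations with an equivariant $A$-action. In particular, all ideals are $GL$-stable. A module is \emph{finitely generated} if it is a quotient of $A\otimes Q$ with $Q$ of finite length, and \emph{finitely presented} if it is the cokernel of a map between two modules of the form $A\otimes Q$. One may take $Q$, and hence $A\otimes Q$, to be projective. So by Schanuel's lemma, a surjection from a finitely generated module onto a finitely presented one has a finitely generated kernel.

The algebra $A$ is \emph{noetherian} if submodules of finitely generated modules are finitely generated. It is \emph{coherent} if finitely generated submodules of finitely presented modules are finitely presented. Equivalently, the finitely presented modules form an abelian subcategory of the category of modules. These definitions agree with those of \cite[Section 2]{G3}.

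In characteristic zero, Nagpal, Sam and Snowden \cite{NSS} proved that $\Sym(\Sym^2V)$ and $\Sym(\Lambda^2V)$ are noetherian. In any characteristic, Draisma \cite{Dr} proved the ascending chain condition for radical ideals of $\Sym(P)$. When $P$ is a sum of copies of $V$, the algebra is noetherian by a theorem going back to Cohen \cite{Co}; see \cite{NR}. However, Ganapathy \cite{G1}, building on work of Draisma, Krasilnikov and Krone, showed that $\Sym(\Lambda^2V)$ is not noetherian in characteristic $2$. He gave further examples in positive characteristic in \cite{G2}.

Coherence is the usual substitute for the noetherian property, and there are reasons to hope for it. If the group action is forgotten, $A$ is a polynomial ring and so is coherent. The $FI$-modules presented in finite degree form an abelian category over any ring \cite{CE,Ra}. Also, Ganapathy \cite{G3} proved that the divided power algebra of $V$ is coherent although it is not noetherian, and he based a structure theory of its modules on this fact. To our knowledge, coherence has not been decided for any non-noetherian algebra $\Sym(P)$. An infinite ascending chain of ideals does not decide it, since one has to obtain an infinitely generated module as the kernel of a map between finitely presented ones. Such kernels are constructed in Section~\ref{high}, and the complete answer is Theorem~\ref{main}.

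\section{Indecomposable relations of high degree}\label{high}

In this section $P$ is homogeneous of positive degree. We grade $A$ by $A_n=\Sym^nP$. Then every ideal is graded and every $A_n$ has finite length. So an ideal $K$ is finitely generated exactly if $K_n=PK_{n-1}$ for all large $n$.

Let $F$ be a finite set of new indices, let $g\in A(k^F)$ be a weight vector, and let $J$ be an ideal of $A$. Then
$$(J:g)=\{f\in A : fg\in J(V\oplus k^F)\}$$
is an ideal of $A$. We call $(J,g)$ an \emph{obstruction} for $P$ if $J$ is finitely generated and $(J:g)$ is not.

For a weight $\alpha$ of the diagonal torus of $GL(k^F)$ and an $A$-module $M$, let $\partial^\alpha M$ be the $\alpha$-weight space of $M(V\oplus k^F)$. It is again an $A$-module. The functors $\partial^\alpha$ are iterates of the Hasse--Schur derivatives described in \cite[Section 2]{G3}.

\begin{lemma}\label{obstruction}
The functor $\partial^\alpha$ preserves finitely presented modules. If $P$ has an obstruction, then $A$ is not coherent.
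\end{lemma}

\begin{proof}
Write $P(V\oplus k^F)=P\oplus P^+$, where $P^+$ is the sum of the non-zero weight spaces for the torus of $GL(k^F)$. Then $\partial^\alpha(A\otimes Q)=A\otimes Q'$, where $Q'$ is the $\alpha$-weight space of $\Sym(P^+)\otimes Q(V\oplus k^F)$. Only finitely many symmetric powers of $P^+$ contribute, so $Q'$ has finite length if $Q$ has. As $\partial^\alpha$ is exact, the first assertion follows.

Let $(J,g)$ be an obstruction, with $g$ of weight $\alpha$. Multiplication by $g$ embeds $A/(J:g)$ in the finitely presented module $\partial^\alpha(A/J)$. The module $A/(J:g)$ is finitely generated but not finitely presented.
\end{proof}

We first give a general construction of obstructions, and then carry it out for four families of representations.

\subsection{Cycles}

Let $G=\langle\sigma\rangle$ be a group of order $p$, and put $\Tr=1+\sigma+\dots+\sigma^{p-1}$. We use an auxiliary algebra $S$ of the form
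$$\Lambda\left(V\otimes U\oplus V^{(r)}\otimes U'\right)\qquad\text{or}\qquad T\otimes\Lambda(V\otimes U).$$
Here $U$ and $U'$ are finite dimensional $G$-modules, and $G$ acts trivially on $T$. Parity in $S$ refers to the exterior degree, so the even part $S_{\rm ev}$ is central. The actions of $G$ and $GL$ commute, and multiplication gives an isomorphism of $G$-modules
\begin{equation}\label{kunneth}
S(W)\otimes S(W')\cong S(W\oplus W').
\end{equation}

Let $\ell:P\to S_{\rm ev}$ be a $GL$-equivariant linear map. Extend $\Tr\circ\,\ell$ to an algebra homomorphism $\varphi:A\to S_{\rm ev}^G$, and let $I=\ker\varphi$. The next lemma detects indecomposable elements of $I$. It rests on the fact that a product of two transfers is a sum of $p$ transfers. For $p=2$, this kind of count was used by Domokos and Frenkel \cite[Proposition 2.1]{DF} to detect indecomposable invariants of $O(2)$.

\begin{lemma}\label{delta}
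Let $\theta:S\to k$ be a $G$-invariant linear form. There is a linear form $\delta$ on $PA$ such that
$$\delta(xf)=\theta\big(\ell(x)\varphi(f)\big)\qquad(x\in P,\ f\in A).$$
In particular, $\delta$ vanishes on $PI$.
\end{lemma}

\begin{proof}
Let $a,b,c\in S$, with $c$ invariant under $G$. Then $\theta(a\cdot\sigma^jb\cdot c)=\theta(\sigma^{-j}a\cdot b\cdot c)$. Summing over $j$ gives $\theta(a\Tr(b)\,c)=\theta(\Tr(a)\,b\,c)$. Hence the multilinear function
$$\theta\big(\ell(x_1)\varphi(x_2)\cdots\varphi(x_n)\big)$$
of $x_1,\dots,x_n\in P$ is unchanged when $x_1$ and $x_2$ are interchanged. It is also symmetric in $x_2,\dots,x_n$. So it defines a linear form on $A_n$ for each $n\geq 1$.
\end{proof}

Divide the positive integers into consecutive \emph{blocks} $B_1,B_2,\dots$ of equal finite size. If an element $a$ is supported on $B_1$, we write $a_i$ for its copy on $B_i$. If $y$ is supported on $B_1\cup B_2$ and $i\neq j$, we write $y_{ij}$ for the copy obtained by moving $B_1$ to $B_i$ and $B_2$ to $B_j$. Suppose that we are given
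\begin{itemize}
\item weight vectors $v\in A$ and $y\in P$, supported on $B_1$ and on $B_1\cup B_2$, respectively;
\item a finite free $G$-set $\Omega$, with a set $\Omega_0$ of orbit representatives such that $p$ does not divide $|\Omega_0|$;
\item elements $t$, $a^\omega$, $b^\omega$ $(\omega\in\Omega)$ of $S$ supported on $B_1$, where the $a^\omega$ and $b^\omega$ all have the same parity, and $\sigma a^\omega=a^{\sigma\omega}$, $\sigma b^\omega=b^{\sigma\omega}$.
\end{itemize}
Put $\bar v=\varphi(v)$, and consider the following conditions.
\begin{itemize}
\item[(C1)] $\bar v_1\bar v_2\,\ell(y)=\bar v_1\bar v_2\sum_{\omega\in\Omega_0}a_1^\omega b_2^\omega$.
\item[(C2)] The product $\bar v\,b^\omega a^{\omega'}$ is $t$ if $\omega=\omega'$, and is $0$ otherwise.
\item[(C3)] Some $G$-invariant linear form on $S(k^{B_1})$ does not vanish at $t$.
\end{itemize}
By (C2), the element $t$ is even and $G$-invariant. For $n\geq 2$ and distinct blocks $i_1,\dots,i_n$, define the \emph{path} and the \emph{cycle}
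\begin{align*}
q(i_1,\dots,i_n)&=v_{i_1}\,y_{i_1i_2}\,v_{i_2}\cdots y_{i_{n-1}i_n}\,v_{i_n},\\
f(i_1,\dots,i_n)&=q(i_1,\dots,i_n)\,y_{i_ni_1}.
\end{align*}
We abbreviate $f(1,\dots,n)$ to $f_n$. Monomials attached to cycles also underlie the ascending chain of \cite{G1}.

\begin{proposition}\label{cycles}
If {\rm(C1)--(C3)} hold, then $P$ has an obstruction $(J,g)$. Moreover, $(J:g)\subseteq I$, and for every $n\geq 2$ the cycle $f_n$ lies in $(J:g)$ but not in $PI$.
\end{proposition}

\begin{proof}
Applying $\Tr$ to (C1) gives $\bar v_1\bar v_2\varphi(y)=\bar v_1\bar v_2\sum_{\omega\in\Omega}a_1^\omega b_2^\omega$. Use this for each factor $y_{ij}$ of a path, and use (C2) at each inner block. We obtain
\begin{equation}\label{path}
\varphi\big(q(i_1,\dots,i_n)\big)=t_{i_2}\cdots t_{i_{n-1}}\,\bar v_{i_1}\bar v_{i_n}\sum_{\omega\in\Omega}a_{i_1}^\omega b_{i_n}^\omega.
\end{equation}
Now take the path $q(1,\dots,n)$ and multiply by $\ell(y_{n1})$. By (C1) and (C2),
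\begin{equation}\label{close}
\varphi\big(q(1,\dots,n)\big)\,\ell(y_{n1})
=t_2\cdots t_n\sum_{\omega\in\Omega_0}\bar v_1a_1^\omega b_1^\omega
=\pm|\Omega_0|\,t_1\cdots t_n.
\end{equation}
The transfer of the left hand side is $\varphi(f_n)$. The right hand side is $G$-invariant, so its transfer is zero. Therefore $f_n\in I$.

Take the $n$th tensor power of the form in (C3), using \eqref{kunneth}, and compose it with the projection of $S$ onto $S(k^{B_1\cup\dots\cup B_n})$. This is a $G$-invariant form $\theta$ with $\theta(t_1\cdots t_n)\neq 0$. By \eqref{close}, the corresponding form $\delta$ of Lemma~\ref{delta} does not vanish at $f_n$. So $f_n\notin PI$.

Let $J$ be the ideal generated by the orbits of $f_2$ and of
$$h=q(1,2,3)\,q(4,5)-q(1,3)\,q(4,2,5).$$
By \eqref{path}, both terms of $h$ are mapped by $\varphi$ to $t_2\,\varphi(q(1,3)q(4,5))$. Thus $J\subseteq I$. Let $F$ consist of two new blocks $\beta$ and $\gamma$, and put $g=q(\beta,\gamma)$. Formula \eqref{close} with $n=2$ shows that $\varphi(g)\neq 0$. If $f\in(J:g)$, then $\varphi(f)\varphi(g)=0$, and hence $\varphi(f)=0$ by \eqref{kunneth}. So $(J:g)\subseteq I$.

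Next we prove by induction on $n$ that
$$f(i_1,\dots,i_n)\,q(j,j')\in J(V\oplus k^F)$$
for any $n+2$ distinct blocks, old or new. This is clear for $n=2$. For $n\geq 3$ there is an element $w$ with
$$f(i_1,\dots,i_n)=q(i_1,i_2,i_3)\,w,\qquad f(i_1,i_3,\dots,i_n)=q(i_1,i_3)\,w.$$
Modulo a copy of $h$ we therefore have
$$f(i_1,\dots,i_n)\,q(j,j')\equiv f(i_1,i_3,\dots,i_n)\,q(j,i_2,j').$$
The right hand side is a multiple of $f(i_1,i_3,\dots,i_n)\,q(j,i_2)$, to which the induction hypothesis applies.

In particular, $f_n\in(J:g)$. Since $P\cdot(J:g)\subseteq PI$, we have $f_n\notin P\cdot(J:g)$. The degrees of the $f_n$ are unbounded, so $(J:g)$ is not finitely generated.
\end{proof}

In the rest of this section $U$ and $U'$ are free $G$-modules. The exterior generators of $S$ are written $\xi_i^j$, or $\xi_i^j$ and $\eta_i^j$. Here $i$ refers to the basis of $V$, and $\sigma$ raises $j\in\Z/p$ by one. The generators of the factor $T$ of $S$ are written $\zeta_i$. The group $G$ permutes the monomials of $S$ up to sign. So (C3) holds whenever $t$ is a non-zero monomial fixed by $G$: take the coefficient of $t$ as the linear form.

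Condition (C2) will come from one identity. Let $\alpha^j,\beta^j$ $(j\in\Z/p)$ be $2p$ distinct exterior generators, and put $X=\sum_j\alpha^j\beta^j$. The summands commute and have square zero, and $(p-1)!=-1$ in $k$. Hence
\begin{equation}\label{power}
X^{p-1}=-\sum_j\prod_{j'\neq j}\alpha^{j'}\beta^{j'},
\end{equation}
and consequently
\begin{equation}\label{pairing}
X^{p-1}\beta^j\alpha^{j'}=\begin{cases}\prod_i\alpha^i\beta^i&\text{if }j=j',\\ 0&\text{otherwise,}\end{cases}
\qquad X^{p-1}\alpha^j\alpha^{j'}=X^{p-1}\beta^j\beta^{j'}=0.
\end{equation}
Unless stated otherwise, $\Omega=\Z/p$ and $\Omega_0=\{0\}$.

\subsection{The alternating case}

Let $P=\Lambda^2V$, and write $x_{ij}=e_i\wedge e_j$.

\begin{proposition}\label{alt}
The representation $\Lambda^2V$ has an obstruction.
\end{proposition}

\begin{proof}
Take $S=\Lambda(V\otimes kG)$ and $\ell(x_{ii'})=\xi_i^0\xi_{i'}^0$. Use blocks of size two, and put
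$$v=x_{12}^{p-1},\qquad y=x_{14},\qquad a^j=\xi_1^j,\qquad b^j=\xi_2^j,\qquad t=\prod_j\xi_1^j\xi_2^j.$$
Then (C1) is immediate, (C2) is \eqref{pairing}, and $t$ is a monomial fixed by $G$. Proposition~\ref{cycles} applies.
\end{proof}

In this case one can arrange that the cycles are annihilated by every variable.

\begin{theorem}\label{socle}
Let $J_0$ be the ideal of $A=\Sym(\Lambda^2V)$ generated by the orbits of
$$x_{12}^p\qquad\text{and}\qquad x_{12}^{p-1}\left(x_{32}x_{14}x_{56}-x_{34}x_{52}x_{16}\right).$$
For every $n\geq 3$, the monomial
$$f_n=\prod_{i=1}^n x_{2i-1,2i}^{p-1}\,x_{2i-1,2i+2}\qquad(\text{the index }2n+2\text{ is read as }2)$$
is non-zero in $A/J_0$ and is annihilated there by all the $x_{ij}$. In particular, the socle of $A/J_0$ is not finitely generated.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof; then $f_n$ is the cycle defined earlier. We have $\varphi(x_{12}^p)=0$. By \eqref{pairing}, both terms of the second generator are mapped to $t\,\varphi(x_{34}x_{56})$. So $J_0\subseteq I$. For $n\geq 3$ the degree $np$ of $f_n$ exceeds $p+2$, so $(J_0)_{np}\subseteq PI$. Hence $f_n\notin J_0$ by Proposition~\ref{cycles}.

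Let $i\neq j$ be indices outside a given cycle on $n\geq 2$ blocks. Modulo a copy of the second generator, the product of this cycle with $x_{ij}$ is a multiple of a cycle on $n-1$ blocks times a variable $x_{ij'}$, where $j'$ belongs to the block that was removed. Here a cycle on one block means a copy of $x_{12}^p$. By induction, $f_nx_{ij}\in J_0$ for $i,j>2n$. Finally, $J_0$ is stable under linear maps that fix $e_1,\dots,e_{2n}$ and send $e_i,e_j$ to arbitrary vectors. So $f_nP\subseteq J_0$.
\end{proof}

\subsection{The case of a twisted tensor product}

\begin{proposition}\label{twisted}
For every $r\geq 0$, the representation $V\otimes V^{(r)}$ has an obstruction.
\end{proposition}

\begin{proof}
Write $x_{ii'}=e_i\otimes e_{i'}^{(r)}$. Take $S=\Lambda(V\otimes kG\oplus V^{(r)}\otimes kG)$, with generators $\xi_i^j$ from the first summand and $\eta_i^j$ from the second. Let $\ell(x_{ii'})=\xi_i^0\eta_{i'}^0$. Use blocks of size one, and put
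$$v=x_{11}^{p-1},\qquad y=x_{12},\qquad a^j=\xi_1^j,\qquad b^j=\eta_1^j,\qquad t=\prod_j\xi_1^j\eta_1^j.$$
Conditions (C1)--(C3) hold as in Proposition~\ref{alt}.
\end{proof}

\subsection{The hook case}

In the two remaining cases, $\ell(y)$ has unwanted terms. They are divisible by certain variables $\zeta_u$, and we remove them by making $\bar v$ divisible by $\zeta_u^{p-1}$. The blocks have size $p+2$. We name the indices of $B_1$ as $u,w,o,o_1,\dots,o_{p-1}$, and write $u',w'$ for the copies of $u,w$ in $B_2$.

\begin{proposition}\label{hook}
If $2\leq d\leq p$ and $d\neq p-1$, then $L(d,1)$ has an obstruction.
\end{proposition}

\begin{proof}
Put $m=d-1$, so $1\leq m\leq p-1$. By (F1), $P=L(d,1)$ is the subrepresentation of $\Sym^dV\otimes V$ generated by $e_1^d\otimes e_2-e_1^{d-1}e_2\otimes e_1$. The equivariant map
$$\Sym^dV\otimes V\to\Sym^mV\otimes\Lambda^2V,\qquad f\otimes x\mapsto\sum_i\frac{\partial f}{\partial e_i}\otimes(e_i\wedge x),$$
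sends this vector to $(d+1)\,e_1^m\otimes(e_1\wedge e_2)$. As $p$ does not divide $d+1$, we may identify $P$ with the subrepresentation generated by $e_1^m\otimes(e_1\wedge e_2)$. So $P$ contains
$$(e_o+\tau e_u)^m\otimes\big((e_o+\tau e_u)\wedge e_w\big)$$
for all $\tau\in k$. Hence it contains the coefficient $x_s(o,u,w)$ of $\tau^s$ in this expression. The same holds for any three distinct indices.

Take $S=T\otimes\Lambda(V\otimes kG)$ and $\ell(f\otimes(e_i\wedge e_{i'}))=f(\zeta)\,\xi_i^0\xi_{i'}^0$. Put $X=\sum_j\xi_u^j\xi_w^j$. Then
\begin{align*}
\ell(x_1(o,u,w))&\equiv\zeta_o^m\xi_u^0\xi_w^0&&\pmod{\zeta_u},\\
\varphi(x_2(o,u,w))&\equiv m\,\zeta_u\zeta_o^{m-1}X&&\pmod{\zeta_u^2}.
\end{align*}
Let
$$v=\prod_{i=1}^{p-1}x_2(o_i,u,w),\qquad y=x_1(o,u,w').$$
Since $\zeta_u^p=0$ and $m^{p-1}=1$, the second congruence gives
$$\bar v=zX^{p-1},\qquad\text{where } z=\zeta_u^{p-1}\prod_{i=1}^{p-1}\zeta_{o_i}^{m-1}.$$
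Put $a^j=\zeta_o^m\xi_u^j$, $b^j=\xi_w^j$ and $t=z\,\zeta_o^m\prod_j\xi_u^j\xi_w^j$. As $\zeta_u\bar v=0$, the first congruence gives (C1). Condition (C2) is \eqref{pairing}. Finally, $t$ is a monomial fixed by $G$, and it is non-zero because $m<p$.
\end{proof}

\subsection{The symmetric case}

\begin{proposition}\label{sym}
If $p$ is odd and $2\leq d\leq p$, then $T_d$ has an obstruction.
\end{proposition}

\begin{proof}
Put $m=d-2$ and $P=T_d$. We write $[f]$ for an element $f\in T_d$ regarded as a generator of $A$. The algebra homomorphism $T\to T\otimes T$ with $e_i\mapsto e_i\otimes 1+1\otimes e_i$ has a component $P\to T_m\otimes T_2$, and $T_2=\Sym^2V$. Take $S=T\otimes\Lambda(V\otimes(kG\oplus kG))$. Let $\ell$ be this component followed by
$$f\otimes e_ie_{i'}\mapsto f(\zeta)\left(\xi_i^0\eta_{i'}^0+\xi_{i'}^0\eta_i^0\right).$$
Put $X_{ii'}=\sum_j(\xi_i^j\eta_{i'}^j+\xi_{i'}^j\eta_i^j)$. We claim that there is a weight vector $v\in A$, supported on $B_1$, with
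\begin{equation}\label{vertex}
\bar v=z\,X_{uu}^{p-1}=z\Big(\sum_j\xi_u^j\eta_u^j\Big)^{p-1}.
\end{equation}
Here $z$ is to be a non-zero monomial fixed by $G$ that involves none of $\zeta_o$, $\xi_u^j$, $\eta_u^j$, and that is divisible by $\zeta_u^{p-1}$ if $m>0$.

If $m=0$, take $v=[e_u^2]^{p-1}$ and $z=1$.

If $m>0$ and $p\geq 5$, take $v=\prod_{i=1}^{p-1}[e_u^3e_{o_i}^{m-1}]$. The image of the $i$th factor is congruent to $3\zeta_u\zeta_{o_i}^{m-1}X_{uu}$ modulo $\zeta_u^2$. So \eqref{vertex} holds with $z=\zeta_u^{p-1}\prod_i\zeta_{o_i}^{m-1}$.

The case $p=d=3$ remains. Take $v=[e_u^2e_w]^2\,[e_ue_w^2]^2\,[e_w^2e_{o_1}]$. Since $\zeta_u^3=\zeta_w^3=0$, the first four factors have image
$$(\zeta_wX_{uu}+2\zeta_uX_{uw})^2(\zeta_uX_{ww}+2\zeta_wX_{uw})^2
=\zeta_u^2\zeta_w^2\left(X_{uu}^2X_{ww}^2+X_{uu}X_{uw}^2X_{ww}+X_{uw}^4\right).$$
The last factor has image $\zeta_{o_1}X_{ww}$ modulo $\zeta_w$. Each $X_{ii'}$ is a sum of commuting elements of square zero, so $X_{ii'}^3=0$. Hence
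$$\bar v=\zeta_u^2\zeta_w^2\zeta_{o_1}X_{uu}X_{uw}^2X_{ww}^2.$$
Write $\pi_i^j=\xi_i^j\eta_i^j$. By \eqref{power}, $X_{ww}^2=-\sum_j\prod_{j'\neq j}\pi_w^{j'}$. The $j$th term of this sum annihilates all summands of $X_{uw}$ with an upper index other than $j$. Also, $(\xi_u^j\eta_w^j+\xi_w^j\eta_u^j)^2=-2\pi_u^j\pi_w^j$. Therefore $X_{uw}^2X_{ww}^2=X_{uu}\prod_j\pi_w^j$, and \eqref{vertex} holds with $z=\zeta_u^2\zeta_w^2\zeta_{o_1}\prod_j\pi_w^j$. This proves the claim.

Now let $y=[e_o^me_ue_{u'}]$, $\Omega=\Z/p\times\{+,-\}$ and $\Omega_0=\{(0,+),(0,-)\}$. Put
$$a^{(j,+)}=\zeta_o^m\xi_u^j,\qquad b^{(j,+)}=\eta_u^j,\qquad a^{(j,-)}=-\zeta_o^m\eta_u^j,\qquad b^{(j,-)}=\xi_u^j,$$
and $t=z\,\zeta_o^m\prod_j\xi_u^j\eta_u^j$. The difference
$$\ell(y)-\zeta_o^m\left(\xi_u^0\eta_{u'}^0-\eta_u^0\xi_{u'}^0\right)$$
is zero if $m=0$. If $m>0$, each of its terms is divisible by $\zeta_u$ or $\zeta_{u'}$, so it is annihilated by $\bar v_1\bar v_2$. Thus (C1) holds. Condition (C2) follows from \eqref{vertex} and \eqref{pairing}, and $t$ is a non-zero monomial fixed by $G$. Since $|\Omega_0|=2$ is prime to $p$, Proposition~\ref{cycles} applies.
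\end{proof}

\section{The classification}

\begin{theorem}\label{main}
For a polynomial representation $P$ of finite length, the following are equivalent.
\begin{itemize}
\item[(i)] The algebra $\Sym(P)$ is coherent.
\item[(ii)] The algebra $\Sym(P)$ is noetherian.
\item[(iii)] Every composition factor of $P$ is trivial or isomorphic to $V^{(r)}$ for some $r\geq 0$.
\end{itemize}
\end{theorem}

Three propositions reduce the theorem to the cases treated in Section~\ref{high}.

\begin{proposition}\label{subquotient}
If $\Sym(P)$ is coherent, then so is $\Sym(P')$ for every subquotient $P'$ of $P$.
\end{proposition}

\begin{proof}
Put $A=\Sym(P)$ and $A'=\Sym(P')$. If $P'$ is a quotient of $P$, then $A'$ is the quotient of $A$ by a finitely generated ideal. So an $A'$-module is finitely presented over $A'$ exactly if it is finitely presented over $A$, and the assertion follows.

Suppose that $P'\subseteq P$. Forgetting the group, $A$ is a free $A'$-module, so the functor $A\otimes_{A'}-$ is faithful and exact. It preserves finitely generated and finitely presented modules. Let $N$ be a finitely generated submodule of a finitely presented $A'$-module, and let $Z$ be the kernel of a surjection $A'\otimes Q\to N$ with $Q$ of finite length. Since $A$ is coherent, $A\otimes_{A'}Z$ is finitely generated. So it equals $A\otimes_{A'}Z_0$ for a finitely generated submodule $Z_0$ of $Z$. By faithfulness, $Z=Z_0$.
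\end{proof}

\begin{proposition}\label{tensor}
Let $P_1$ and $P_2$ be non-zero, of finite length, and homogeneous of positive degree. If $P_1$ has an obstruction, then so have $P_1^{(r)}$ and $P_1\otimes P_2$.
\end{proposition}

\begin{proof}
Let $(J_1,g_1)$ be an obstruction for $P_1$, with $g_1$ of degree $m$ and supported on $F$. Put $K=(J_1:g_1)$. The Frobenius twist is faithful and exact, and it commutes with tensor products and symmetric powers. So the twists of $J_1$ and $g_1$ form an obstruction for $P_1^{(r)}$, with colon ideal $K^{(r)}$.

Consider the Segre homomorphism
$$\psi:\Sym(P_1\otimes P_2)\to\bigoplus_n\Sym^nP_1\otimes\Sym^nP_2.$$
It is surjective, and its kernel is generated by $2\times 2$ minors. Hence the inverse image $J$ of $\bigoplus_n(J_1)_n\otimes\Sym^nP_2$ is generated in bounded degree, and so is finitely generated. Choose a non-zero weight vector $z\in P_2(k^{F'})$, where $F'$ is another finite set of new indices. Choose a weight vector $g$ supported on $F\cup F'$ with $\psi(g)=g_1\otimes z^m$. Multiplication by $z^m$ is injective, so
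$$(J:g)=\psi^{-1}\Big(\bigoplus_nK_n\otimes\Sym^nP_2\Big).$$
The space of minimal generators of this ideal in degree $n$ maps onto $(K_n/P_1K_{n-1})\otimes\Sym^nP_2$. The latter is non-zero for infinitely many $n$.
\end{proof}

\begin{proposition}\label{rows}
Let $\lambda$ be a partition and $s\geq 0$. Suppose that $\lambda'=(\lambda_{s+1},\lambda_{s+2},\dots)$ is non-empty and that $L(\lambda')$ has an obstruction. Then $\Sym(L(\lambda))$ is not coherent.
\end{proposition}

\begin{proof}
For $s=0$ this is Lemma~\ref{obstruction}, so let $s>0$. Put $P=L(\lambda)$, $A=\Sym(P)$ and $\rho=(\lambda_1,\dots,\lambda_s)$. Write $V=k^s\oplus V'$. By an \emph{$s$-weight} we mean a weight of the diagonal torus $H$ of $GL_s$, and we order $s$-weights lexicographically.

We begin with a general observation. Suppose that all $s$-weights of a polynomial representation are at most $\mu$, and let $Y$ be a $GL(V')$-stable subspace of $s$-weight $\mu$. Then the $GL$-span of $Y$ has exactly $Y$ as its part of $s$-weight $\mu$. Indeed, for each $N>s$ the set $U^-\cdot(H\times GL_{N-s})\cdot U^+$ is dense in $GL_N$, where $U^+$ and $U^-$ are the unipotent radicals of the upper and lower parabolic subgroups with Levi factor $H\times GL_{N-s}$. The group $U^+$ fixes $Y$ pointwise, the Levi factor preserves $Y$, and $U^-$ changes the elements of $Y$ only by terms of smaller $s$-weight.

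By (F1), all $s$-weights of $A_n$ are at most $n\rho$. By (F3), the part of $P$ of $s$-weight $\rho$ is $P'=L(\lambda')(V')$. Since the lexicographic order is compatible with addition, the part of $A_n$ of $s$-weight $n\rho$ is $A'_n$, where $A'=\Sym(P')$.

Let $(J',g)$ be an obstruction for $P'$, where $g\in A'(k^F)$ has degree $m$ and weight $\alpha$. Put $K=(J':g)\subseteq A'$. Let $J$ be the ideal of $A$ generated by $J'$; it is finitely generated. By the observation, the part of $J_n$ of $s$-weight $n\rho$ is $\sum_iA'_{n-i}J'_i=J'_n$. By functoriality this remains true when $V'$ is replaced by the isomorphic space $V'\oplus k^F$.

Regard $g$ as an element of $A_m(k^s\oplus k^F)$, and hence of $\partial^\alpha A$. Let $Q$ be its $GL$-span. All $s$-weights of $Q$ are at most $m\rho$, and by the observation its part of $s$-weight $m\rho$ is $kg$. Let $Z$ be the kernel of the multiplication map
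$$A\otimes Q\to\partial^\alpha(A/J),$$
and put $Z_n=Z\cap(A_n\otimes Q)$. The part of $A_n\otimes Q$ of $s$-weight $(n+m)\rho$ is $A'_n\otimes g$. So the parts of $Z_n$ and $PZ_{n-1}$ of this $s$-weight are $K_n\otimes g$ and $P'K_{n-1}\otimes g$, respectively. These differ for infinitely many $n$, so $Z$ is not finitely generated. As $\partial^\alpha(A/J)$ is finitely presented by Lemma~\ref{obstruction}, $A$ is not coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (ii) implies (i).

Assume (iii). Then every weight of $P$ has at most one non-zero entry. So $A(k^n)$ is a polynomial ring $R[x_{ij}:1\leq i\leq n,\ 1\leq j\leq c]$ over the noetherian ring $R=\Sym(P(0))$. Here $c$ does not depend on $n$, and injections of index sets act through the index $i$. Nagel and R\"omer \cite[Theorem 6.15]{NR} proved that every finitely generated $FI$-module over this $FI$-algebra satisfies the ascending chain condition on submodules. If $Q$ has finite length, then its weights have a bounded number of non-zero entries, so $n\mapsto Q(k^n)$ is a finitely generated $FI$-module over $k$. It follows that for a finitely generated $A$-module $M$, the theorem of Nagel and R\"omer applies to $n\mapsto M(k^n)$. Submodules of $M$ are determined by their values on the spaces $k^n$, so (ii) holds.

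Finally, suppose that (iii) fails. We show that (i) fails. By Proposition~\ref{subquotient} we may assume $P=L(\lambda)$, where $\lambda$ is non-empty and not of the form $(p^r)$. If the last non-zero part of $\lambda$ is not of the form $p^r$ with $r\geq 0$, let $\mu$ consist of this part alone. Otherwise $\lambda$ has at least two non-zero parts, and we let $\mu$ consist of the last two. By Proposition~\ref{rows}, it suffices to find an obstruction for $L(\mu)$.

Write $L(\mu)=\bigotimes_iL(\mu^i)^{(i)}$ as in (F2). By the choice of $\mu$, each $\mu^i$ is either $(d)$ with $0\leq d\leq p-1$, or $(d,1)$ with $1\leq d\leq p$. If some $\mu^i$ has size at least $2$, then $L(\mu^i)$ has an obstruction:
\begin{itemize}
\item for $\mu^i=(1,1)$ by Proposition~\ref{alt};
\item for $\mu^i=(d,1)$ with $d\geq 2$ and $d\neq p-1$ by Proposition~\ref{hook};
\item for $\mu^i=(d)$ with $2\leq d\leq p-1$, and for $\mu^i=(p-1,1)$ with $p$ odd, by Proposition~\ref{sym}.
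\end{itemize}
Otherwise $L(\mu)$ is a tensor product of Frobenius twists of $V$. There are at least two factors, since $\mu$ is not of the form $(p^r)$. Two of them form a Frobenius twist of some $V\otimes V^{(r)}$, to which Proposition~\ref{twisted} applies. In all cases, Proposition~\ref{tensor} yields an obstruction for $L(\mu)$.
\end{proof}

\section{Two complements}

\subsection{Syzygies of ideals}

After adding variables, incoherence can be seen on ideals alone.

\begin{corollary}
If $P$ violates condition {\rm(iii)} of Theorem~\ref{main}, then there is a polynomial representation $Q$ of finite length such that $\Sym(P\oplus Q)$ has a finitely generated ideal which is not finitely presented.
\end{corollary}

\begin{proof}
Put $A=\Sym(P)$. Some finitely presented quotient of a module $A\otimes Q$ has a finitely generated submodule that is not finitely presented. Its inverse image $N\subseteq A\otimes Q$ is again finitely generated and not finitely presented. Choose a subrepresentation $Y\subseteq N$ of finite length that generates $N$.

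Grade $C=\Sym(P\oplus Q)$ by the degree in $Q$. Its components of degree $0$ and $1$ are $A$ and $A\otimes Q$. The kernel of $C\otimes Y\to CY$ is graded, and its lowest component is the kernel of $A\otimes Y\to N$. If the ideal $CY$ were finitely presented, this component would be finitely generated over $A$, a contradiction.
\end{proof}

\subsection{Twisted commutative algebras}

A \emph{twisted commutative algebra} is a commutative algebra in the category of sequences of representations of the symmetric groups, with the induction product \cite{SS}. Finitely presented modules and coherence are defined as before. Let $M^{\rm ml}$ denote the sequence of multilinear weight spaces of a polynomial representation $M$, that is, those of weight $(1,\dots,1,0,0,\dots)$. The functor $M\mapsto M^{\rm ml}$ is exact and symmetric monoidal, and it takes representations of finite length to finite dimensional sequences. It takes $\Sym(V^{\otimes d})$ to the free twisted commutative algebra on one generator of degree $d$.

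This functor annihilates all proper Frobenius twists of positive degree, so Theorem~\ref{main} does not carry over automatically. For odd $p$, however, we can apply Proposition~\ref{cycles} with a $G$-module $U$ that is not free.

\begin{theorem}
If $p$ is odd, then the free twisted commutative algebra over $k$ on one generator of degree $2p-2$ is not coherent.
\end{theorem}

\begin{proof}
Put $P=V^{\otimes(2p-2)}$ and $A=\Sym(P)$. Let $S=\Lambda(V\otimes U)$ with $\dim U=2$, where the generators satisfy $\sigma\xi_i=\xi_i$ and $\sigma\eta_i=\eta_i+\xi_i$. Use blocks of size $p-1$. The weight space of $S(k^{B_1})$ of weight $(2,\dots,2)$ is spanned by the $G$-invariant element $t=\prod_{i=1}^{p-1}\xi_i\eta_i$. So (C3) holds.

Let $E\subset S(k^{B_1})$ be the weight space of weight $(1,\dots,1)$. Its elements are even, and multiplication $E\times E\to kt$ is a perfect $G$-invariant pairing. The elements
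$$b^j=(\eta_1+j\xi_1)\cdots(\eta_{p-1}+j\xi_{p-1})\qquad(j\in\Z/p)$$
of $E$ are permuted cyclically by $\sigma$. They are linearly independent, because the coefficients of $1,j,\dots,j^{p-1}$ in this expression are independent and the Vandermonde matrix is invertible. So they span a free $kG$-module, which has a $G$-stable complement $E'$ in $E$. Define $a^j\in E$ by
$$b^ja^j=t,\qquad b^{j'}a^j=0\quad(j'\neq j),\qquad E'a^j=0.$$
By uniqueness, $\sigma a^j=a^{j+1}$.

Put $v=1$ and $y=e_1\otimes\dots\otimes e_{2p-2}$. An equivariant map out of $P$ may send $y$ to any vector of the same weight, so we can define $\ell$ by $\ell(y)=a_1^0b_2^0$. Then (C1) and (C2) hold with $\Omega=\Z/p$ and $\Omega_0=\{0\}$.

Let $(J,g)$ be the obstruction given by Proposition~\ref{cycles}, and put $K=(J:g)$. Each cycle $f_n$ gives a non-zero element of $K/PK$ of weight $(2,\dots,2)$. Substitute for each basis vector occurring in this element a sum of two new basis vectors, and take the multilinear component. Identifying each pair of new vectors again gives back the original element, multiplied by a power of $2$. As $p$ is odd, the multilinear component is non-zero.

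So $(K/PK)^{\rm ml}$ is non-zero in infinitely many degrees, and the ideal $K^{\rm ml}$ of $A^{\rm ml}$ is not finitely generated. On the other hand, if $\alpha$ is the weight of $g$, then $A^{\rm ml}/K^{\rm ml}$ embeds in the finitely presented module $(\partial^\alpha(A/J))^{\rm ml}$. Hence $A^{\rm ml}$ is not coherent.
\end{proof}

This argument does not decide coherence for free twisted commutative algebras in characteristic $2$, or for those generated in degree two.

\end{document}
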